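\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}

\title{Equivariant matrices of constant corank one via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Boralevi, Faenzi and
Fr\u{a}\c{t}il\u{a}, of the spaces of matrices of constant corank one defined
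by three irreducible representations of a reductive group. Each such matrix
acts on polynomials as a Wronskian, and its kernel is found with the Leibniz
rule.
\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $V\subset\Hom(V_1,V_2)$, with $\dim V_1\le\dim V_2$, is a
space of matrices of \emph{constant corank one} when the kernel of each of its
non-zero elements is a line. Spaces of constant rank are traditionally studied
through the vector bundles they define on $\bP(V)$, as in the work of Sylvester
\cite{Syl}, Westwick \cite{Wes} and Eisenbud--Harris \cite{EH}.

\smallskip

Representation theory is a good source of examples. Boralevi, Faenzi and Lella
\cite{BFL} found spaces of constant corank one parameterized by symmetric
forms, and Landsberg and Manivel \cite[Question 4]{LM} asked which triples of
irreducible representations $V,V_1,V_2$ lead to constant rank. In corank one
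the answer was given by Boralevi, Faenzi and Fr\u{a}\c{t}il\u{a}. Our purpose
is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BFF}}]\label{T:intro}
Let $G$ be a connected reductive group over an algebraically closed field of
characteristic zero. Consider irreducible representations $V(\nu)$, $V(\mu)$,
$V(\lambda)$ with $\dim V(\mu)\le\dim V(\lambda)$, and an equivariant inclusion
\[ \varphi\colon V(\nu)\hookrightarrow\Hom(V(\mu),V(\lambda)). \]
Then $\varphi$ has constant corank one if and only if, for some simple root
$\alpha_i$ with fundamental weight $\omega_i$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:a} $\lambda=\mu+\nu-\alpha_i$,
\item\label{c:b} $\mu=d\nu$ for some $d\in\bN$,
\item\label{c:c} $\nu\in\bN\omega_i$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:derived}
As in \cite[\S2.1]{BFF}, weights are compared after restriction to the derived
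subgroup of $G$, for which the three representations are still irreducible. We
therefore take $G$ semisimple. We do not assume that it is simple, so external
tensor products are allowed.
\end{remark}

The only earlier proof we know of is the original one. There, condition
\ref{c:b} comes from the description of the equivariant line bundles on
$\bP(V(\nu))$. For the converse one constructs two maps of vector bundles,
proves that the second is surjective, and shows that they form a complex by
excluding $V(\lambda)$ from a symmetric power of $V(\nu)$. Exactness is then
checked on the closed orbit, using a generation lemma for modules over a Borel
subgroup, and extended by semicontinuity.

\smallskip

All these steps can be replaced by one formula. When vectors are viewed as
polynomials on a maximal unipotent subgroup, condition \ref{c:a} forces
$\varphi(u)(v)$ to be a weighted Wronskian of $u$ and $v$
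(Lemma~\ref{L:wronskian}). Taking for $u$ a linear polynomial, we obtain
\ref{c:b}: the integer $d$ is the number of times that $u$ divides an element
of $\ker\varphi(u)$. Conversely, under \ref{c:a}--\ref{c:c} the Wronskian
vanishes exactly when $v/u^d$ is constant, and this computes the kernel at
every point at once. Only the first facts of highest weight theory are needed.

\smallskip

The tools are classical. The polynomial model is that of \v{Z}elobenko
\cite{Zel}. The weighted Wronskian is the first transvectant of binary forms
when $G=\SL_2$, and in general it is a component of the Gaussian map studied by
Wahl \cite{Wah} and Kumar \cite{Kum}; see also \cite{BF} for the weighted
expression. From \cite{BFF} we keep two short weight arguments, which we prove
again: the first step of \S\ref{ss:direct} is a transposed form of theirs, and
the two pairs of weights in the proof of Lemma~\ref{L:wronskian} occur in their
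proof that $\varphi$ is unique. What we add is the derivation of \ref{c:b} and
of the converse from the Wronskian formula.

\subsection*{Organization of the paper}
Section~\ref{S:recollection} fixes the notation and sets up the polynomial
model. The theorem is proved in Section~\ref{S:main}.
Section~\ref{S:remarks} contains a few complements, which the proof does not
use.

\section{Recollection on highest weight representations}\label{S:recollection}

The ground field is denoted by $\bC$.

\subsection{Highest weights}\label{ss:weights}
Choose a maximal torus and a Borel subgroup containing it. Let $N$ be the
unipotent radical of the latter and $\alpha_j$, $j\in I$, the simple roots,
with $\mathfrak{sl}_2$-triples $e_j,h_j,f_j$. The $e_j$ generate
$\fn=\Lie(N)$. For a weight $\lambda$ we put $\lambda_j=\lambda(h_j)$, so that
$\lambda=\sum_j\lambda_j\omega_j$.

Fix a highest weight vector $v_\lambda$ in each $V(\lambda)$. Besides complete
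reducibility, we use the following standard facts (see
\cite[\S\S3.3, 20, 21]{Hum}).
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The vectors of $V(\lambda)$ killed by all the $e_j$, or
equivalently fixed by $N$, form the line $\bC v_\lambda$. As $N$ is unipotent,
this line lies in every non-zero $N$-stable subspace.
\item\label{H2} The vectors $f_{j_1}\cdots f_{j_r}v_\lambda$, $r\ge0$, span
$V(\lambda)$. Hence all weights lie in $\lambda-\sum_j\bN\alpha_j$, and the
spaces of weight $\lambda$ and $\lambda-\alpha_j$ are $\bC v_\lambda$ and
$\bC f_jv_\lambda$.
\item\label{H3} One has $e_kf_jv_\lambda=\delta_{jk}\lambda_jv_\lambda$, and
$f_jv_\lambda=0$ if and only if $\lambda_j=0$.
\end{enumerate}

\subsection{Vectors as polynomials}
The exponential map identifies $\fn$ with $N$, so $\bC[N]$ is a polynomial
ring. It carries the derivations
\[ D_jP(g)=\tfrac{d}{dt}\big|_{t=0}\,P(\exp(te_j)g),\qquad j\in I. \]
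A rational function on $N$ killed by all the $D_j$ is constant. Indeed, since
the $e_j$ generate $\fn$, it is killed by every right-invariant vector field,
so its differential is zero.

For $v\in V(\lambda)$, let $\xi(v)$ be the coefficient of $v_\lambda$ in the
weight decomposition of $v$; the same letter $\xi$ serves for all $\lambda$.
Define $P_v\in\bC[N]$ by
\begin{equation}\label{eq:P}
P_v(g)=\xi(gv),\qquad\text{so that}\qquad D_jP_v(g)=\xi(e_jgv).
\end{equation}

\begin{lemma}\label{L:model}
Let $V(\lambda)$ be an irreducible representation.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{m:inj} The linear map $v\mapsto P_v$ is injective on $V(\lambda)$.
\item\label{m:zero} If $\lambda_j=0$, then $D_jP_v=0$ for all $v\in V(\lambda)$.
\item\label{m:power} For $v\in V(\lambda)$ and $d\ge1$, there is a vector
$v^{[d]}\in V(d\lambda)$ with $P_{v^{[d]}}=P_v^{\,d}$.
\end{enumerate}
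\end{lemma}

\begin{proof}
\ref{m:inj} The kernel is $N$-stable and does not contain $v_\lambda$, so it is
zero by \ref{H1}.

\ref{m:zero} By \ref{H2} and \ref{H3}, $\lambda-\alpha_j$ is not a weight of
$V(\lambda)$. Hence $\xi\circ e_j=0$.

\ref{m:power} The highest weight vector $v_\lambda^{\otimes d}$ spans the space
of weight $d\lambda$ in $V(\lambda)^{\otimes d}$. By complete reducibility,
some equivariant map $\pi\colon V(\lambda)^{\otimes d}\to V(d\lambda)$ sends it
to $v_{d\lambda}$. Then $\xi\circ\pi=\xi^{\otimes d}$, as both forms equal $1$
on $v_\lambda^{\otimes d}$ and vanish on the other weight spaces. Take
$v^{[d]}=\pi(v^{\otimes d})$.
\end{proof}

\section{The main result}\label{S:main}

We prove Theorem~\ref{T:intro} in the following form, which needs no hypothesis
on dimensions and also names the kernel.

\begin{theorem}\label{T:main}
Let $\varphi\colon V(\nu)\hookrightarrow\Hom(V(\mu),V(\lambda))$ be an
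equivariant inclusion. The kernel of $\varphi(u)$ is a line for all $u\ne0$ if
and only if \ref{c:a}, \ref{c:b} and \ref{c:c} hold for some $i\in I$. In that
case $d\ge1$ and $\ker\varphi(u)=\bC u^{[d]}$ for all $u\neq0$.
\end{theorem}

We write $u*v$ for $\varphi(u)(v)$, so that $g(u*v)=gu*gv$ for $g\in G$. Both
implications rest on the next formula.

\begin{lemma}\label{L:wronskian}
Suppose that $\lambda=\mu+\nu-\alpha_i$. Then $\mu_i,\nu_i>0$, and there is a
scalar $c\ne0$ such that, for all $u\in V(\nu)$ and $v\in V(\mu)$,
\begin{equation}\label{eq:wronskian}
P_{u*v}=c\,\bigl(\nu_i\,P_u\,D_iP_v-\mu_i\,P_v\,D_iP_u\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The products $u*v$ span a non-zero submodule of $V(\lambda)$, hence all of it,
so the bilinear form $\xi(u*v)$ is not zero. It vanishes on a pair of weight
vectors unless their weights add up to $\lambda$. By \ref{H2} this leaves, up
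to scalars, only the pairs $(v_\nu,f_iv_\mu)$ and $(f_iv_\nu,v_\mu)$.

We have $v_\nu*v_\mu=0$, because $\lambda+\alpha_i$ is not a weight of
$V(\lambda)$. Applying $f_i$ gives
\[ \xi(v_\nu*f_iv_\mu)=-\xi(f_iv_\nu*v_\mu). \]
Both sides are therefore non-zero, and $\mu_i,\nu_i>0$ by \ref{H3}. Write their
common value as $c\mu_i\nu_i$. Then
\[ \xi(u*v)=c\,\bigl(\nu_i\,\xi(u)\,\xi(e_iv)-\mu_i\,\xi(v)\,\xi(e_iu)\bigr), \]
since the two sides agree on the above two pairs by \ref{H3}, and vanish on all
other pairs of weight spaces. Now replace $u,v$ by $gu,gv$, with $g\in N$, and
use \eqref{eq:P}.
\end{proof}

\subsection{The direct implication}\label{ss:direct}
We look at two matrices only. The matrix $\varphi(v_\nu)$ singles out the root
$\alpha_i$, and the matrix $\varphi(\sum_kf_kv_\nu)$ produces the integer $d$.

\begin{proof}[Proof of the direct implication]
\emph{Step 1.} The map $\varphi(v_\nu)$ commutes with $N$ and with the $e_k$.
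Its kernel is an $N$-stable line, hence equals $\bC v_\mu$ by \ref{H1}. As
$\varphi(v_\nu)\ne0$, we have $V(\mu)\ne\bC v_\mu$, so $f_iv_\mu\ne0$ for some
$i$. For any such $i$, the vector $v_\nu*f_iv_\mu$ is non-zero, and it is
killed by every $e_k$ because $e_kf_iv_\mu\in\bC v_\mu$. By \ref{H1} its weight
$\mu+\nu-\alpha_i$ equals $\lambda$, which is \ref{c:a}. This equality
determines $i$, so $\mu_j=0$ for all $j\ne i$ by \ref{H3}.

\smallskip

\emph{Step 2.} Put $u=\sum_{k\in I}f_kv_\nu$ and $\ell=P_u$. By \ref{H3} we
have $e_ju=\nu_jv_\nu$ for all $j$. Hence $\fn u\subset\bC v_\nu$, so
$gu\in u+\bC v_\nu$ for $g\in N$, and \eqref{eq:P} gives
\[ D_j\ell=\nu_j\qquad\text{for all }j\in I. \]
Since $\nu_i>0$ by Lemma~\ref{L:wronskian}, the polynomial $\ell$ is not
constant. By hypothesis there is $v\ne0$ with $u*v=0$. Then
\[ \ell\,D_jP_v=\mu_jP_v\qquad\text{for all }j\in I. \]
Indeed, for $j=i$ this is \eqref{eq:wronskian} divided by $c\nu_i$, and for
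$j\ne i$ both sides vanish by Step~1 and Lemma~\ref{L:model}\ref{m:zero}. As
$P_v\ne0$, we can write $P_v=\ell^dQ$ with $d\in\bN$ and $Q$ a polynomial not
divisible by $\ell$. The Leibniz rule turns the last equation into
\[ \ell\,D_jQ=(\mu_j-d\nu_j)\,Q. \]
Since $\ell$ does not divide $Q$, we get $\mu_j=d\nu_j$ for all $j$, which is
\ref{c:b}. Finally $d\ge1$ because $\mu_i>0$, so $\nu_j=0$ for $j\ne i$, which
is \ref{c:c}.
\end{proof}

\subsection{The converse implication}
Here the Wronskian is the numerator of the derivative of a quotient, and we can
solve the equation $u*v=0$ outright.

\begin{proof}[Proof of the converse implication]
Assume \ref{c:a}--\ref{c:c}. Lemma~\ref{L:wronskian} gives $\mu_i=d\nu_i>0$, so
$d\ge1$. Fix $u\ne0$ in $V(\nu)$; then $P_u\ne0$. For $v\in V(\mu)$, consider
the rational function $R=P_v/P_u^{\,d}$. By Lemma~\ref{L:model}\ref{m:zero} we
have $D_jR=0$ for $j\ne i$, while \eqref{eq:wronskian} reads
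\[ P_{u*v}=c\,\nu_i\,P_u^{\,d+1}\,D_iR. \]
Using parts \ref{m:inj} and \ref{m:power} of Lemma~\ref{L:model}, we conclude
that
\[ u*v=0\iff D_iR=0\iff R\text{ is constant}\iff v\in\bC u^{[d]}. \]
Moreover $u^{[d]}\ne0$, since $P_u^{\,d}\ne0$. Thus $\ker\varphi(u)$ is the
line $\bC u^{[d]}$.
\end{proof}

\section{Further remarks}\label{S:remarks}

\subsection{Existence and uniqueness}
The theorem takes $\varphi$ as given. It is also shown in \cite{BFF} that
$\varphi$ exists, uniquely up to a scalar, whenever $\mu,\nu\ne0$ satisfy
\ref{c:a}--\ref{c:c}. Uniqueness is contained in \eqref{eq:wronskian}. For
existence, note that by \ref{H3} the vector
\[ \nu_i\,v_\nu\otimes f_iv_\mu-\mu_i\,f_iv_\nu\otimes v_\mu \]
is non-zero and killed by all the $e_j$. It has weight $\lambda$, so
$V(\lambda)$ is a direct summand of $V(\nu)\otimes V(\mu)$.

\subsection{Binary forms}
For $G=\SL_2$ we have $\bC[N]=\bC[t]$, and $V(n)$ becomes the space of
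polynomials of degree at most $n$. For $m,n\ge1$, the inclusion
$V(n)\subset\Hom(V(m),V(m+n-2))$ is given by $p*q=npq'-mp'q$. If $p=t$, the
equation $p*q=0$ reads $ntq'=mq$, and it has a non-zero polynomial solution
only when $n$ divides $m$. If $m=dn$, the solutions for any $p\neq0$ are the
scalar multiples of $p^d$. Section~\ref{S:main} carries this computation over
to an arbitrary group.

\subsection{Back to vector bundles}
The map $u\mapsto u^{[d]}$ is homogeneous of degree $d$ and vanishes only at
the origin. Under \ref{c:a}--\ref{c:c}, Theorem~\ref{T:main} therefore gives an
exact sequence of vector bundles on the space $\bP(V(\nu))$ of lines in
$V(\nu)$:
\[ 0\to\cO(-d)\to V(d\nu)\otimes\cO\xrightarrow{\ \varphi\ }
V(\lambda)\otimes\cO(1). \]
Its dual is the complex constructed in \cite[\S3.2]{BFF}, and in \cite{BFL} for
symmetric forms.

\end{document}
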